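\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb, mathrsfs}
\usepackage[height=22.5cm, width=15cm]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{C}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Brieskorn Modules and Poles of $\frac{1}{\Gamma(\lambda)}\vert f\vert^{2\lambda}$:\\
A Short Proof of Barlet's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hfill {\it Integrate by parts once; for the eigenvalue $1$, twice.}

\parag{Abstract}
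Let $f$ be a holomorphic germ for which the monodromy eigenvalue $\exp(2i\pi\alpha)$ occurs only at the origin. D.~Barlet has shown that the higher Bernstein polynomials of the fresco generated by a volume form $\omega$ govern the multiple poles in $-\alpha-\N$ of the integrals
$$\frac{1}{\Gamma(\lambda)}\int \vert f\vert^{2\lambda}\bar f^{-h}\rho\,\omega\wedge\bar\omega' .$$
We give a short proof, in which $\omega'$ and $h$ are read off from a compactly supported primitive of a closed form. It uses neither the structure theory of frescos nor any earlier theorem on the existence of poles. It also gives the exact maximal order of the pole at each point of $-\alpha-\N$.

\parag{AMS classification} 32 S 25; 32 S 40; 34 E 05

\parag{Key words} Brieskorn module; Asymptotic expansion; Fresco; Higher Bernstein polynomials; Twisted de Rham complex.

\tableofcontents

\section{Introduction}

\subsection{The aim of this article}

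Let $f:(\C^{n+1},0)\to(\C,0)$, $n\geq 1$, be a reduced holomorphic germ and let $\alpha\in\,]0,1]\cap\Q$. The hypothesis $H(\alpha,1)$ asks that $\exp(2i\pi\alpha)$ is not an eigenvalue of the monodromy on the reduced cohomology of the Milnor fiber at any point $y\neq 0$ of $f^{-1}(0)$ near $0$. For $\omega,\omega'\in\Omega^{n+1}_0$ and $h\in\Z$ we consider the meromorphic extension of
$$F^{\omega,\omega'}_h(\lambda):=\frac{1}{\Gamma(\lambda)}\int \vert f\vert^{2\lambda}\bar f^{-h}\rho\,\omega\wedge\bar\omega' ,$$
where $\rho$ is a cut-off function with small support, equal to $1$ near $0$. The main theorem of \cite{B25} says that, for a fixed $\omega$, the highest order of a pole of these functions in $-\alpha-\N$ is the nilpotent order of the $[\alpha]$-primitive quotient of the fresco generated by $\omega$. Our aim is to prove this directly.

The difficulty is to produce a pole. In \cite{B25} this is done by contradiction: the absence of poles gives a family of currents, which is then ruled out by Lemmas $C_1$, $C_2$, $D$ of \cite{B84a} and, for $\alpha=1$, Lemmas $C'_1$, $C'_2$ of \cite{B84b}. The order and position of the poles are obtained through themes, lifts of Jordan blocks, Jordan--H\"older sequences and the structure theorem for frescos.

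We construct the test form instead. Poincar\'e duality provides a closed form with compact support outside $f^{-1}(0)$. This form has a compactly supported primitive equal to $\bar f^{-h}\bar\omega'$ near $0$, and Stokes' formula exhibits the pole. For $\alpha=1$ we take one more primitive. Multiple poles then come from a single linear identity.

Several ideas used here are Barlet's. The twist by $\bar f^{-h}$ and the use of forms with $f\,du=\beta\,df\wedge u$ come from \cite{B84a} and \cite{B25}; our Theorem \ref{key} corresponds to Theorem 4.3.1 and Proposition 4.4.2 of \cite{B25}. Lemma \ref{polar} is a variant of Proposition 3.1.1 of \cite{B22}. Complexes of semi-meromorphic forms appear in \cite{B05}, Section 1.

The existence of poles can also be approached through non-degeneracy theorems. One concerns the canonical hermitian form, whose link with Poincar\'e duality guided our argument (see \cite{B85}, \cite{L86} and \cite{B05}, Section 2). Another is Sabbah's theorem on hermitian duality for vanishing cycles \cite{Sab}. Recent results on pole orders for arbitrary test forms, obtained with $\mathcal D$-modules and Hodge theory, are in \cite{DLY} and \cite{LY}. We use none of these. Specialists may recognize Theorem \ref{exact} below as a form of this non-degeneracy; our contribution is its proof.

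\subsection{The main results}

The class of $\omega$ in the Brieskorn module $H^{n+1}_0$ has a convergent expansion
$$[\omega]=\sum_{\beta,j}s^{\beta-1}(\log s)^j\,v_{\beta,j},$$
with coefficients in the cohomology of the Milnor fiber. It is the expansion of the periods of $\omega/df$. Let $\nu_\beta(\omega)$ be the least integer $k\geq 0$ such that $v_{\beta,j}=0$ for all $j\geq k$. A regular point counts as a pole of order $0$.

\begin{thm}\label{exact}
Assume $H(\alpha,1)$. Let $\omega\in\Omega^{n+1}_0$ and $\beta\in\alpha+\N$. The maximal order of the pole of $F^{\omega,\omega'}_h$ at $-\beta$, for $\omega'\in\Omega^{n+1}_0$ and $h\in\Z$, is $\nu_\beta(\omega)$. It is reached with $h\in\N$.
\end{thm}

We deduce the theorems of \cite{B25}. The fresco $\F_\omega=B[a][\omega]$, its quotient $\F_\omega^{[\alpha]}$ and the polynomials $B^j_{\F_\omega}$ are defined in Section 2.

\begin{thm}\label{main}
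Assume $H(\alpha,1)$. Let $\omega\in\Omega^{n+1}_0$ and let $p$ be the nilpotent order of $\F_\omega^{[\alpha]}$.
\begin{enumerate}[(i)]
\item The maximal order of a pole in $-\alpha-\N$ of the functions $F^{\omega,\omega'}_h$ is $p$. It is reached with $h\in\N$.
\item For $j\in[1,p]$, let $\xi_j$ be the biggest point of $-\alpha-\N$ at which some $F^{\omega,\omega'}_h$ has a pole of order at least $j$. Then $\xi_j$ is the biggest root of $B^j_{\F_\omega}$ in $-\alpha-\N$.
\end{enumerate}
\end{thm}

Part (i) is Theorem 1.2.1 of \cite{B25}, converse included. Part (ii) for $j=p$ is Theorem 1.2.4 there. Part (ii) also contains Theorem 1.2.5 there, which places $\xi_j$ among the roots of $B^{q}_{\F_\omega}$ for some $q\geq j$. Here $q=j$, so a common value $\xi_j=\dots=\xi_{j+k}$ is a root of each of $B^j_{\F_\omega},\dots,B^{j+k}_{\F_\omega}$.

Both theorems are proved in Section 3.4. The classical results on which the proofs rest are stated in Sections 2.1 and 3.1.

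\section{Expansions and (a,b)-modules}

\subsection{Some known facts}

Fix a finite set $\mathscr A\subset\,]0,1]\cap\Q$, an integer $J\geq 0$ and a finite dimensional vector space $V$, and put
$$\Xi:=\bigoplus_{\gamma\in\mathscr A}\ \bigoplus_{j=0}^{J}\ \C\{s\}\,s^{\gamma-1}(\log s)^j\otimes V .$$
Let $a$ be the multiplication by $s$ and $b$ the integration from $0$, so that $b^k\Xi=s^k\Xi$. The action of $b$ extends to the ring $B=\C\{\{b\}\}$ of series $\sum c_kb^k$ such that $\sum c_kt^k/k!$ converges near $0$. This is a noetherian local ring with maximal ideal $bB$, and $\Xi$ is free of finite rank over it (see \cite{BS}, 1.3). Put
$$\vartheta:=b^{-1}a=\partial_s\circ s,\qquad N:=\partial/\partial(\log s).$$
The operator $N$ commutes with $a$, $B$ and $\vartheta$.

The {\bf component} $x_\beta$ of $x\in\Xi$ is the sum of its terms in $s^{\beta-1}(\log s)^j$, $j\geq 0$. We have
$$(\vartheta-\beta)x_\beta=Nx_\beta .$$
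We write $\nu_\beta(x)$ for the least $k\geq 0$ such that $N^kx_\beta=0$.

\begin{lemma}\label{components}
Let $M\subset\Xi$ be a sub-module over $\C\{s\}$ or over $B$ which is stable by $\vartheta$. An element of $\Xi$ lies in $M$ if and only if all its components do.
\end{lemma}

\parag{Proof} Krull's intersection theorem gives $M=\bigcap_k(M+s^k\Xi)$. In the finite dimensional space $\Xi/s^k\Xi$, the decomposition into components is the spectral decomposition of $\vartheta$, whose projectors are polynomials in $\vartheta$. \fin

\subsection{Higher Bernstein polynomials}

We recall the definitions of \cite{B25}.\footnote{For integral exponents, \cite{B25} works with expansions modulo $\C\{s\}\otimes V$ and counts one more logarithm. The operator $N$ induces a $B[a]$-linear isomorphism from that model to ours, under which the definitions agree.} A {\bf geometric (a,b)-module} is a $B[a]$-sub-module $E$ of some $\Xi$. It is a {\bf fresco} if it has one generator.
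\begin{enumerate}
\item The quotient $E^{[\alpha]}$ is the image of $E$ by the projection which keeps the components with exponent $\beta\in\alpha+\N$.
\item We put $S_j(E):=E\cap\ker N^j$. The {\bf nilpotent order} $d(E)$ is the least $j$ such that $S_j(E)=E$.
\item The saturation $E^\sharp$ is the smallest $B[a]$-sub-module of $\Xi$ which contains $E$ and is stable by $\vartheta$.
\item The {\bf $j$-th Bernstein polynomial} $B^j_E$ is the minimal polynomial of $-\vartheta$ on $Q/bQ$, where $Q:=S_j(E^\sharp)/S_{j-1}(E^\sharp)$.
\end{enumerate}

The next proposition serves only to translate Theorem \ref{exact} into this language.

\begin{prop}\label{roots}
Let $x\in\Xi$ and $\F:=B[a]x$. Then
$$d(\F^{[\alpha]})=\max_{\beta\in\alpha+\N}\nu_\beta(x).$$
For $j\geq 1$ put $\beta_j:=\inf\{\beta\in\alpha+\N : \nu_\beta(x)\geq j\}$. If $\beta_j$ is finite, $-\beta_j$ is the biggest root of $B^j_\F$ in $-\alpha-\N$. Otherwise $B^j_\F$ has no root there.
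\end{prop}

\parag{Proof} The first assertion holds because $N$ commutes with $B[a]$. Fix $j$ and consider the condition on $w\in\Xi$:
$$N^{j-1}w_\gamma=0\quad\text{for all }\gamma\in\alpha+\Z\text{ with }\gamma<\beta_j .$$
It holds for $x$. It is preserved by $a$, $B$ and $\vartheta$, which commute with $N$ and shift exponents by non-negative integers. So it holds on $\F^\sharp$.

Use $N^{j-1}$ to identify $S_j(\F^\sharp)/S_{j-1}(\F^\sharp)$ with $Q:=N^{j-1}S_j(\F^\sharp)\subset\ker N$. The elements of $Q$ have no component of exponent $\gamma<\beta_j$ in $\alpha+\Z$. Take such a $\gamma$ and let $w\in Q$ satisfy $(\vartheta-\gamma)w\in bQ$. Since $\vartheta b=b(\vartheta+1)$, Lemma \ref{components} applies to $bQ$, and it gives $(\delta-\gamma)w_\delta\in bQ$ for every $\delta$. As $w_\gamma=0$, all components of $w$ lie in $bQ$, so $w\in bQ$. Hence $-\gamma$ is not a root of $B^j_\F$.

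Suppose that $\beta:=\beta_j$ is finite and put $\nu:=\nu_\beta(x)\geq j$. By Lemma \ref{components}, the element $N^{\nu-j}x_\beta=(\vartheta-\beta)^{\nu-j}x_\beta$ lies in $S_j(\F^\sharp)$. So $e:=N^{\nu-1}x_\beta$ is a non-zero element of $Q$ with $\vartheta e=\beta e$. It is not in $bQ$, since no element of $Q$ has a component of exponent $\beta-1$. Hence $-\beta$ is a root. \fin

\section{Existence of poles}

\subsection{The standard situation}

From now on we assume $H(\alpha,1)$ and we fix $\beta\in\alpha+\N$. Let $X=\{\vert z\vert<R\}$ be a small ball, which we may shrink. Put $Y:=X\cap f^{-1}(0)$ and $U:=X\setminus Y$, and let $\iota:U\to X$ be the inclusion. We write $\Sm^k$ for the sheaf of smooth $k$-forms, and
$$\ell:=df/f,\qquad D:=d-\beta\,\ell\wedge\ ,\qquad \bar D:=d-\beta\,\bar\ell\wedge\ .$$
Consider the $\C\{s\}[1/s]$-module, on which $s$ acts by $f$,
$$G:=\Omega^{n+1}_0[1/f]\ \big/\ \{dv : v\in\Omega^n_0[1/f],\ df\wedge v=0\}.$$
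The image $H=H^{n+1}_0$ of $\Omega^{n+1}_0$ in $G$ is the {\bf Brieskorn module} modulo its torsion; the $a$-torsion and the $b$-torsion coincide by \cite{BS}, Theorem 1.

Besides Dolbeault's lemma and Poincar\'e duality, we use four classical facts.

\begin{enumerate}[(F1)]
\item {\it Regularity and positivity} (\cite{M74}; \cite{BS}, Theorem 1 and 1.3--1.4). There is a $\C\{s\}$-linear embedding $H\subset\Xi$, for a suitable $\Xi$, such that $[df\wedge u]=b[du]$ for all $u\in\Omega^n_0$. This is what makes $\F_\omega:=B[a][\omega]$ a geometric (a,b)-module. Our proof applies to any such embedding.

\item {\it Bernstein's identity} (\cite{K76}, \cite{K83}, \cite{M83}, and \cite{S94} for the reduced polynomial). Near $y\in Y$ we have
$$(\mu+1)\,\tilde b_y(\mu)\,f^\mu=P(\mu)f^{\mu+1},$$
where $P(\mu)$ is a holomorphic differential operator, polynomial in $\mu$, and $\tilde b_y\in\Q[\mu]$ is the reduced Bernstein polynomial. If $\tilde b_y(-\gamma)=0$, every neighborhood of $y$ contains a point of $Y$ at which $\exp(2i\pi\gamma)$ is a monodromy eigenvalue on the reduced cohomology of the Milnor fiber. So, under $H(\alpha,1)$, the polynomial $\tilde b_y$ has no root in $-\alpha+\Z$ for $y\neq 0$.

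\item {\it Grothendieck's comparison theorem} (\cite{G66}, Theorem 2).\footnote{That theorem treats the differential $d$ on a reduced analytic space which is smooth outside a hypersurface. Apply it to the covering $t^q=f$, where $q\beta\in\Z$, and keep the direct summand $t^{-q\beta}\Omega^\bullet_X[1/f]$, an eigenspace of the covering group.} The inclusion of $(\Omega^\bullet_X[1/f],D)$ in $(\iota_*\Sm^\bullet_U,D)$ is a quasi-isomorphism of complexes of sheaves.

\item {\it Conic structure} \cite{BV}. If $R$ is small enough, the inclusion of $U\cap\{\vert z\vert>r\}$ in $U$ is a homotopy equivalence for each $r\in\,]0,R[$.
\end{enumerate}

By (F1), $G=H[1/s]$ is contained in $\Xi[1/s]$. The identity $\partial_s[df\wedge u]=[du]$ extends to meromorphic $u$ by the Leibniz rule. Therefore
\begin{equation}\label{theta}
\vartheta[\ell\wedge u]=[du]\qquad\text{for } u\in\Omega^n_0[1/f].
\end{equation}
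A power of $f$ lies in the Jacobian ideal, so every element of $G$ has the form $[\ell\wedge u]$. In particular $G$ is stable by $\vartheta$.

\subsection{The polar parts}

Let $\varphi=f^{-k}\bar f^{-h}\psi$, where $k,h\in\Z$ and $\psi$ is a smooth form of top degree with compact support in $X$. For $\Re(\lambda)\gg 0$ put
$$Z(\varphi):=\frac1{\Gamma(\lambda)}\int_X\vert f\vert^{2\lambda}\varphi .$$

\begin{lemma}\label{away}
The function $Z(\varphi)$ extends meromorphically to $\C$. If $\psi$ vanishes near $0$, then $Z(\varphi)$ is holomorphic at $-\beta$. If moreover $\alpha=1$ and $h=-\beta$, then $Z(\varphi)$ vanishes at $-\beta$.
\end{lemma}

\parag{Proof} If $\psi$ has its support in $U$, the integral is entire. By a partition of unity we may therefore assume that $\psi$ is supported near a point $y\in Y$, with $y\neq0$ for the last two assertions. Use $m$ times the conjugate of the identity (F2) and integrate by parts:
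$$\prod_{i=1}^{m}\Big((\lambda-h+i)\,\tilde b_y(\lambda-h+i-1)\Big)\int_X\vert f\vert^{2\lambda}\varphi=\int_X\vert f\vert^{2\lambda}f^{-k}\bar f^{\,m-h}\psi_m(\lambda),$$
where $\psi_m(\lambda)$ is a test form, polynomial in $\lambda$. The right side is holomorphic for $2\Re(\lambda)>k+h-m$, which gives the extension.

For $y\neq 0$ the factors $\tilde b_y$ do not vanish at $-\beta$. The product of the factors $\lambda-h+i$ has at most a simple zero at $-\beta$, and it has none if $\alpha\neq1$ or if $h=-\beta$. Finally, $1/\Gamma$ has a simple zero at $-\beta$ when $\alpha=1$. \fin

Fix $\omega'$ and $h$. For $\omega\in\Omega^{n+1}_0[1/f]$ let
$$\pi(\omega)=\pi^{\omega'}_h(\omega)\in\C((\lambda+\beta))\big/\C[[\lambda+\beta]]$$
be the polar part of $F^{\omega,\omega'}_h$ at $-\beta$. By Lemma \ref{away} it does not depend on $\rho$.

\begin{lemma}\label{polar}
The map $\pi$ factors through $G$, and $\pi(\vartheta x)=-\lambda\,\pi(x)$ for all $x\in G$. It vanishes on $s^kH$ for $k$ large.
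\end{lemma}

\parag{Proof} Let $u\in\Omega^n_0[1/f]$. For $\Re(\lambda)\gg0$ apply Stokes' formula to the form $\vert f\vert^{2\lambda}\bar f^{-h}\rho\,u\wedge\bar\omega'$. Since $d\bar f\wedge\bar\omega'=0$, we get
$$F^{du,\omega'}_h+\lambda F^{\ell\wedge u,\omega'}_h=-Z(\bar f^{-h}d\rho\wedge u\wedge\bar\omega').$$
The right side is holomorphic at $-\beta$ by Lemma \ref{away}, so $\pi(du)=-\lambda\,\pi(\ell\wedge u)$. Taking $df\wedge u=0$ gives the first assertion, and (\ref{theta}) gives the second. For $\omega$ holomorphic and $k>2\beta+h$, the integral defining $F^{f^k\omega,\omega'}_h$ converges on a half-plane containing $-\beta$. This gives the last one. \fin

\subsection{The key construction}

\begin{thm}\label{key}
Let $e\in G$ be non-zero with $\vartheta e=\beta e$. Then $\pi^{\omega'}_h(e)\neq0$ for some $\omega'\in\Omega^{n+1}_0$ and some $h\in\N$.
\end{thm}

We need two lemmas. The first one provides a closed form which detects $e$, and the second one provides primitives.

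\begin{lemma}\label{dual}
Let $u\in\Omega^n(X)[1/f]$ satisfy $Du=0$ and $[\ell\wedge u]\neq0$ in $G$. There are smooth $(n+2)$-forms $\sigma$ and $\kappa$, with compact support in $U$, such that
$$\bar D\sigma=0,\qquad \bar D\kappa=\bar\ell\wedge\sigma,\qquad \int_U\vert f\vert^{-2\beta}u\wedge\sigma\neq0 .$$
\end{lemma}

\parag{Proof} For a $k$-form $v$ and any form $\sigma$ on $U$ we have
$$d\big(\vert f\vert^{-2\beta}v\wedge\sigma\big)=\vert f\vert^{-2\beta}\big(Dv\wedge\sigma+(-1)^kv\wedge\bar D\sigma\big).$$
So the flat connections $D$ and $\bar D$ are dual. By Poincar\'e duality, the pairing $\int_U\vert f\vert^{-2\beta}v\wedge\sigma$ identifies $H^k(U,D)$ with the dual of $H_c^{2n+2-k}(U,\bar D)$. Up to sign, the first of the two maps
$$\ell\wedge:H^{n-1}(U,D)\to H^n(U,D),\qquad \ell\wedge:H_c^{n+2}(U,\bar D)\to H_c^{n+3}(U,\bar D)$$
is the transpose of the second.

The class of $u$ is not in the image of the first map. Otherwise, taking germs at $0$ and using (F3), we could write $u=\ell\wedge w+Dv$ with $v,w\in\Omega^{n-1}_0[1/f]$. Then $\ell\wedge u=-d(\ell\wedge v)$ would be zero in $G$.

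The image of a transpose is the annihilator of the kernel. So $u$ pairs non-trivially with a compactly supported $\bar D$-closed form $\sigma$ such that $\ell\wedge\sigma=\bar D\kappa'$, where $\kappa'$ has compact support in $U$. Take $\kappa:=(\log\vert f\vert^2)\,\sigma-\kappa'$. \fin

Let $\K^\bullet:=\Sm^\bullet_X[1/\bar f]$ be the complex of sheaves of forms which are locally $\bar f^{-h}$ times a smooth form, with the differential $\bar D$.

\begin{lemma}\label{primitive}
Let $\tau\in\Gamma_c(X,\K^{n+2})$ be $\bar D$-closed and zero near $0$. There is $\eta\in\Gamma_c(X,\K^{n+1})$ such that $\bar D\eta=\tau$ and $\eta=\bar f^{-h}\bar\omega'$ near $0$, for some $h\in\N$ and some $\omega'\in\Omega^{n+1}_0$.
\end{lemma}

\parag{Proof} Consider the inclusions of complexes with differential $\bar D$:
$$\bar\Omega^\bullet_X[1/\bar f]\ \subset\ \K^\bullet\ \subset\ \iota_*\Sm^\bullet_U .$$
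The part of type $(1,0)$ of $\bar D$ is $d'$, which commutes with the multiplication by $\bar f$. By Dolbeault's lemma, $(\K^{\bullet,q},d')$ is therefore a resolution of $\bar\Omega^q_X[1/\bar f]$, and the first inclusion is a quasi-isomorphism. The composite is one by the conjugate of (F3). So the second inclusion is a quasi-isomorphism of bounded complexes of fine sheaves, and it remains one after applying $\Gamma_c(X,\cdot)$.

In the exact sequence of complexes
$$0\to\Gamma_c(X,\iota_*\Sm^\bullet_U)\to\Sm^\bullet(U)\to\varinjlim_{r\to R}\Sm^\bullet\big(U\cap\{\vert z\vert>r\}\big)\to0$$
the restriction map is a quasi-isomorphism by (F4). Hence the first term is acyclic, and so is $\Gamma_c(X,\K^\bullet)$.

Thus $\tau=\bar D\eta_1$ with $\eta_1\in\Gamma_c(X,\K^{n+1})$. The germ of $\eta_1$ at $0$ is closed. By the first quasi-isomorphism it equals $\bar f^{-h}\bar\omega'+\bar D\xi$ with $\xi\in\K^n_0$. Take $\eta:=\eta_1-\bar D(\rho\xi)$, where $\rho$ has small support and equals $1$ near $0$. \fin

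\parag{Proof of Theorem \ref{key}} Write $e=[\ell\wedge u]$. By (\ref{theta}), the relation $\vartheta e=\beta e$ means that $Du=dv$ with $df\wedge v=0$. Replacing $u$ by $u-v$ we get $Du=0$. Shrink $X$ so that $u\in\Omega^n(X)[1/f]$, and take $\sigma,\kappa$ as in Lemma \ref{dual}.

For $\eta\in\Gamma_c(X,\K^{n+1})$ and $\Re(\lambda)\gg0$ we have
$$d\big(\vert f\vert^{2\lambda}u\wedge\eta\big)=(-1)^n\vert f\vert^{2\lambda}\,u\wedge\big(\bar D\eta+(\lambda+\beta)(\ell+\bar\ell)\wedge\eta\big).$$
Stokes' formula and meromorphic continuation give
\begin{equation}\label{stokes}
Z\big(u\wedge(\ell+\bar\ell)\wedge\eta\big)=-\frac{Z(u\wedge\bar D\eta)}{\lambda+\beta}.
\end{equation}

\parag{Claim} There is a $\bar D$-closed form $\tau\in\Gamma_c(X,\K^{n+2})$, zero near $0$, such that $Z(u\wedge\tau)$ has a non-zero value at $-\beta$.

\parag{Proof of the claim} The integral $\int\vert f\vert^{2\lambda}u\wedge\sigma$ is entire and is not zero at $-\beta$. If $\alpha\neq1$, then $1/\Gamma(-\beta)\neq0$ and we take $\tau:=\sigma$.

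If $\alpha=1$, then $\beta$ is an integer and $Z(u\wedge\sigma)$ has a simple zero at $-\beta$. The form $\bar f^{-\beta}\sigma$ is $d$-closed, and
$$H^{n+2}_c(X\setminus\{0\},\C)\simeq H_n(S^{2n+1},\C)=0 .$$
So $\bar f^{-\beta}\sigma=d\zeta$, where $\zeta$ is smooth with compact support in $X\setminus\{0\}$. Put
$$\eta_0:=\bar f^{\beta}\zeta,\qquad \tau:=\bar\ell\wedge\eta_0+\kappa .$$
Then $\bar D\eta_0=\sigma$ and $\bar D\tau=-\bar\ell\wedge\sigma+\bar D\kappa=0$. Formula (\ref{stokes}) for $\eta_0$ gives
$$Z(u\wedge\tau)=-\frac{Z(u\wedge\sigma)}{\lambda+\beta}-Z(u\wedge\ell\wedge\eta_0)+Z(u\wedge\kappa).$$
At $-\beta$ the first term on the right is not zero. The second vanishes by the last assertion of Lemma \ref{away}. The third is an entire function divided by $\Gamma(\lambda)$, so it vanishes too. The claim is proved.

\medskip

Now write $\tau=\bar D\eta$ as in Lemma \ref{primitive}. By (\ref{stokes}) and the claim, the function $Z\big(u\wedge(\ell+\bar\ell)\wedge\eta\big)$ has a pole at $-\beta$. Near $0$ we have $\eta=\bar f^{-h}\bar\omega'$, so $\bar\ell\wedge\eta=0$ and
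$$u\wedge(\ell+\bar\ell)\wedge\eta=(-1)^n\,\bar f^{-h}\rho\,(\ell\wedge u)\wedge\bar\omega'\qquad\text{near }0.$$
By Lemma \ref{away}, the polar part of that function is $(-1)^n\pi^{\omega'}_h(e)$, which is therefore not zero. \fin

\subsection{Proofs of the main results}

\parag{Proof of Theorem \ref{exact}} Put $x:=[\omega]$, $\nu:=\nu_\beta(x)$ and $L:=G\cap\Xi$. Then $L$ is a finite $\C\{s\}$-module stable by $\vartheta$, and $s^cL\subset H$ for some integer $c$. By Lemma \ref{components} each component $x_\gamma$ lies in $L$, and
$$x-\sum_{\gamma\leq k}x_\gamma\ \in\ G\cap s^k\Xi=s^kL\subset s^{k-c}H .$$
Let $\pi=\pi^{\omega'}_h$ for any $\omega'$ and $h$. Lemma \ref{polar} gives $\pi(x)=\sum_{\gamma\leq k}\pi(x_\gamma)$ for $k$ large. Since $N^jx_\gamma=(\vartheta-\gamma)^jx_\gamma$, it also gives
$$\pi(N^jx_\gamma)=(-\lambda-\gamma)^j\,\pi(x_\gamma).$$
The left side is zero for $j$ large. For $\gamma\neq\beta$ the factor $\lambda+\gamma$ is invertible in $\C[[\lambda+\beta]]$, so $\pi(x_\gamma)=0$. Hence $\pi(x)=\pi(x_\beta)$ and
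\begin{equation}\label{order}
(\lambda+\beta)^j\,\pi(x)=(-1)^j\,\pi(N^jx_\beta)\qquad\text{for all } j\geq0 .
\end{equation}

For $j=\nu$ the right side of (\ref{order}) is zero, so the pole has order at most $\nu$. If $\nu\geq1$, then $e:=N^{\nu-1}x_\beta$ is a non-zero element of $G$ with $\vartheta e=\beta e$. For the pair $(\omega',h)$ given by Theorem \ref{key}, formula (\ref{order}) with $j=\nu-1$ shows that the order is exactly $\nu$. \fin

\parag{Proof of Theorem \ref{main}} Apply Proposition \ref{roots} to $x=[\omega]$. It gives $p=\max_{\beta\in\alpha+\N}\nu_\beta(\omega)$, so (i) follows from Theorem \ref{exact}. Theorem \ref{exact} also gives $\xi_j=-\beta_j$, and by the proposition this is the biggest root of $B^j_{\F_\omega}$ in $-\alpha-\N$. \fin

\parag{Remark} By Lemma \ref{away}, the coefficients of the polar part at $-\beta$ are currents supported by the origin. So $\pi^{\omega'}_h(\omega)$ depends only on a finite jet of $\omega'$, and $\omega'$ may be chosen monomial in both theorems. Then $\rho$ may be any test function equal to $1$ near $0$ on a Milnor representative on which $\omega$ is defined and $H(\alpha,1)$ holds.

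\section{An example}

Take $f=z_0z_1$, $\alpha=1$ and $\omega=dz_0\wedge dz_1$. The period of $\omega/df$ on the vanishing cycle is the constant $\pm2i\pi$. So $\nu_1(\omega)=1$ and $\nu_\beta(\omega)=0$ for $\beta\geq 2$. Theorem \ref{exact} says that some $F^{\omega,\omega'}_h$ has a simple pole at $-1$, and that none has a pole at another negative integer.

Indeed, for $\omega'=\omega$, $h=0$ and $\rho=\chi(\vert z_0\vert^2)\chi(\vert z_1\vert^2)$, polar coordinates give
$$F^{\omega,\omega}_0(\lambda)=\frac{c}{\Gamma(\lambda)}\Big(\frac1{\lambda+1}+g(\lambda)\Big)^2$$
with $c\neq0$ and $g$ entire. The double pole of the integral corresponds to the two uses of (\ref{stokes}) when $\alpha=1$. The example also shows that, for integral exponents, the terms of the periods without logarithm must be counted in $\nu_\beta$.

\end{document}
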